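# A short proof of Georgieva's formula for the first Stiefel–Whitney class of spaces of real rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgieva computed the first Stiefel–Whitney class of the moduli space of real genus-zero maps to a symplectic manifold with an anti-symplectic involution, and used it to define open Gromov–Witten invariants. We give a short proof of her formula in full generality. Over a loop in the moduli space, the essential part of the formula is an equality of two additive functions on Real K-theory. This group is generated by line bundles whose Cauchy–Riemann operators are either invertible or surjective with constant kernel, and for these the equality is immediate. We then deduce her orientation and invariance theorems.

## 1. Introduction

### The theorem

Let $(M^{2n},\omega)$ be a symplectic manifold with an anti-symplectic involution $\tau$ and fixed locus $L$. Fix a curve class $A$, integers $k,l\ge0$ with $k+l>0$, and a generic real pair $(J,\nu)$ as in [G].

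Let $\mathcal M$ be the moduli space of real stable genus-zero $(J,\nu)$-holomorphic maps of class $A$ that are simple on their unstable components. The domains have nonempty real locus, real marked points $x_1,\dots,x_k$, and conjugate pairs $(z_i,\bar z_i)$ for $0\le i\le l$. This is the space $\widetilde{\mathcal M}^*_{k,l+1}(M,A)$ of [G]; see §2. Let $\mathcal R$ be the corresponding space of stable domains and $\mathrm{st}:\mathcal M\to\mathcal R$ the forgetful map. Write $\mathcal M^\circ$ and $\mathcal R^\circ$ for the loci of smooth domains.

A *wall* is a stratum whose domains consist of two real spheres meeting at a node. The sphere not containing $z_0$ is the *bubble*. The *degree* of a component is the value of $c_1(M)$ on it, which equals the Maslov index of either of its halves. Define the following unions of walls.

- $D_i$: the degree of the bubble is $i$ mod 4.
- $O$: the bubble contains $x_1$, and both components have odd degree.
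- $U$: the bubble carries one real marked point and no other marked point.

For a loop $\gamma$ in $\mathcal M$, let $T_\gamma\in H_2(L;\mathbb Z_2)$ be the class swept out by the real loci of the domains. As in [G], loops are first put in general position.

**Theorem 1** (Georgieva [G, Theorem 6.1]). *Assume $k>0$ if $L$ is not orientable. For every loop $\gamma$ in $\mathcal M$,*
$$
\begin{aligned}
w_1(\mathcal M)[\gamma]={}&w_2(L)[T_\gamma]+(c_1(A)+1)\,w_1(L)[\mathrm{ev}_{x_1}\gamma]\\
&+\mathrm{st}^*w_1(\mathcal R)[\gamma]+(D_1+D_2+O+U)\cdot\gamma .
\end{aligned}
$$
*If $L$ is orientable, the second term and the terms $D_1$ and $O$ are absent.*

This is the main theorem of [G], on which its orientability criterion and its invariants rest.

### Previous work

For loops of smooth domains, the result goes back to de Silva [dS] and Fukaya–Oh–Ohta–Ono [FOOO1]. General forms are in [Se, Lemma 11.7] and [G0], and Crétois [C] treats smooth real curves of any genus. Welschinger [W] and Puignau [P] obtained formulas with wall terms for special targets.

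The known approach to the general wall terms computes the sign of conjugation on the determinant line of a disc bubble. Solomon [So] did this for relatively pin $L$, and [FOOO2] for relatively spin $L$. Georgieva removed these hypotheses. Her proof:

- uses the orientation procedure of [G0], based on trivializations of $TL\oplus3\det TL$;
- compares boundary and fibre-product orientations [G, Lemma 2.4];
- computes the conjugation sign by pinching three auxiliary bundles [G, Lemma 5.1];
- corrects for the position of a base point [G, Corollary 5.3].

Georgieva–Zinger [GZ1] and Chen–Zinger [CZ1] extend and systematize this sign calculus.

A more conceptual route to orientability is [GZ2], which trivializes a bundle and applies the determinant functor. It assumes a real orientation on $M$. In particular, $L$ must be orientable and $\Lambda^n_{\mathbb C}TM$ must be a square, so it does not give Theorem 1.

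### What is new

The contribution is the proof. Section 3 replaces all four steps above by one elementary topological argument. It chooses no orientation of a determinant line and computes no conjugation or gluing sign. It uses no pin structures, no families index theorem, and none of the earlier results for smooth domains. It also covers the case excluded in Theorem 1, where $k=0$ and $L$ is non-orientable; see (4).

The idea of trivializing the bundle instead of analysing the operator comes from [GZ2]. Checking an index formula on K-theory generators is the classical strategy of Grothendieck and Atiyah–Singer. Our generators imitate the Beilinson–Orlov decomposition for a blown-up ruled surface. The new observations are that Georgieva's expression is additive, and that every wall can be accounted for by a line bundle with no cohomology.

Sections 3 and 4 prove Theorem 1. Section 5 deduces the orientations and invariants of [G, Theorems 6.5 and 1.6]. Section 6 treats [G, Theorem 1.7], whose hypothesis needs a correction.

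## 2. Standard background

A *Real bundle* on a space with an involution is a complex vector bundle with an antilinear involution covering the given one. Its *real part* is its fixed set, a real vector bundle over the fixed locus. On $\mathbb P^1$ with the usual conjugation, the degree of a Real bundle is the Maslov index of a hemisphere. Its parity is $w_1$ of the real part. On a compact Hausdorff space $X$, every Real bundle is a summand of a trivial one, and $KR(X)$ denotes their Grothendieck group [A].

We use the same two analytic foundations as [G]. Neither involves a sign computation.

**(A) Determinant lines** ([MS, Appendix A.2], [Z1], [GZ2, §4.3]). Let $V$ be a Real bundle on a family of real nodal curves. A family of real Cauchy–Riemann operators on $V$ has a determinant line bundle $\lambda(V)$ over the base. The operators form an affine space, so the orientation cover of $\lambda(V)$ does not depend on them and is natural under isomorphisms of Real bundles. We have
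$$\lambda(V\oplus V')\cong\lambda(V)\otimes\lambda(V').$$
If all the operators are surjective, then $\lambda(V)$ is the top exterior power of the bundle of kernels. Continuous bundles and isomorphisms are smoothed when necessary.

**(B) Transversality and gluing** ([RT], [MS, Chapter 10]; in the real setting [Z2] and [GZ2, §3]). The space $\mathcal M$ is a topological manifold, possibly with boundary, in which the maps with $m$ nodes have codimension $m$. Near a wall it is the product of the wall with the real parameter $t$ of the smoothing $xy=t$. Near every transversely cut out map with stable domain there is a natural isomorphism of orientation systems
$$
\theta:\ \mathrm{or}(\mathcal M)\cong \mathrm{or}(\lambda(TM))\otimes\mathrm{st}^*\mathrm{or}(\mathcal R).
$$
On $\mathcal M^\circ$ it comes from the exact sequence $0\to\ker D\to T\mathcal M\to T\mathcal R\to\operatorname{coker}D\to0$, where $D$ is the linearized operator. It persists at stable nodal domains because gluing is performed fibrewise over $\mathcal R$.

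The only one-nodal domains not on walls consist of two conjugate spheres meeting at a real point, and these give the boundary. They occur only if $k=0$ and $A$ is the double of a disc whose boundary is contractible in $L$.

By (B), every loop is homotopic to a *generic* one. This means that it meets nodal domains only at finitely many wall crossings, each along the parameter $t$.

**The disc model.** In [G] the moduli space is assembled from decorated disc maps. Such a map is the same as a real map together with a choice of half of its domain containing $z_0$. A half is specified by one hemisphere in each real component. The $i$-th decoration records which of $z_i,\bar z_i$ lies in the half.

The gluing relation of [G] identifies exactly the different choices of half. Hence doubling is a continuous bijection from the glued space to the space of real maps. It is also closed: a limit curve has finitely many halves, so in a convergent sequence of real maps any chosen halves converge along a subsequence. Doubling is therefore a homeomorphism, and it turns the decorated evaluation maps into the ordinary ones. This is the identification of [G, Theorem 1.2]. From now on we use real maps only.

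## 3. The determinant line over a loop

Start with $S^1\times\mathbb P^1$, with conjugation on the second factor. Choose real points $p_1,\dots,p_r$ in distinct fibres, where $r\ge0$. Blow up each point as follows. Take a base coordinate $t\in I$ and a fibrewise real Möbius coordinate $x$ centred at $p_j$, and replace $I\times\mathbb P^1$ by
$$\{(t,x,y)\in I\times\mathbb P^1\times\mathbb P^1:\ xy=t\}.$$
We call the result $\pi:\mathcal C\to S^1$ a *loop of curves*. The projection $\rho:\mathcal C\to S^1\times\mathbb P^1$ collapses a sphere $\Sigma_j$ to each $p_j$ and is a homeomorphism elsewhere.

The domains along a generic loop in $\mathcal M$ form a loop of curves. Indeed, collapsing the bubbles leaves a bundle with fibre $(\mathbb P^1,\text{conjugation},z_0=i)$. Its structure group $SO(2)$ is connected, so it is trivial over $S^1$.

The real locus $S$ of $\mathcal C$ is a torus blown up at $r$ points. Its exceptional circles $e_j$ are the real loci of the $\Sigma_j$. By a *section* we mean a section of $S\to S^1$ that avoids the nodes. Fix a section $\sigma$ missing every $e_j$, and let $f$ be a smooth fibre of $S$. Then $f,\sigma,e_1,\dots,e_r$ is a basis of $H_1(S;\mathbb Z_2)$. Its only nonzero intersection numbers are
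$$f\cdot\sigma=1,\qquad e_j\cdot e_j=1 .$$

For a Real bundle $V$ on $\mathcal C$ with real part $F\to S$, put
$$d=\deg(V|_{\text{fibre}}),\qquad d_j=\deg(V|_{\Sigma_j}),\qquad a=w_1(F)[\sigma].$$

**Theorem 2.** *For every Real bundle $V$ on a loop of curves,*
$$
w_1(\lambda(V))[S^1]\;=\;w_2(F)[S]+(d+1)a+\sum_{j=1}^r\frac{d_j(d_j+1)}2\pmod 2. \tag{1}
$$

We first record a standard extension lemma.

**Lemma 3.** *Let $X$ be $\mathbb P^1$ or $S^1\times\mathbb P^1$. Let $V,V'$ be Real bundles on $X$ with the same degree on $\mathbb P^1$. Every isomorphism of their real parts extends to an isomorphism $V\cong V'$ of Real bundles.*

*Proof.* The space $X$ is the double of a disc or solid torus $X_+$. Trivialize both complex bundles over $X_+$. The complexification of the given isomorphism becomes a map $g:\partial X_+\to GL_m(\mathbb C)$.

Twice the winding number of $\det g$ around the boundary of a disc fibre is the difference of the Maslov indices, which is zero. Since $\det$ is an isomorphism on $\pi_1$, the map $g$ extends over that disc. In the solid torus, what remains is a 3-cell, and $g$ extends over it because $\pi_2(GL_m(\mathbb C))=0$. Extend to the other half of $X$ by conjugation. ∎

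*Proof of Theorem 2.* Denote the right side of (1) by $q(V)$.

**Step 1. Both sides are additive.** The left side is additive by (A). The class $w_1(F)$ takes the values $d,a,d_j$ on $f,\sigma,e_j$, so its Poincaré dual is $af+d\sigma+\sum d_je_j$. For two bundles $V,V'$ we therefore have
$$
(w_1(F)\,w_1(F'))[S]=da'+d'a+\sum_j d_jd_j'. \tag{2}
$$
In $q(V\oplus V')-q(V)-q(V')$, the three terms of (1) contribute, respectively,
$$(w_1(F)\,w_1(F'))[S],\qquad da'+d'a,\qquad \sum_j d_jd_j'.$$
These cancel by (2). So both sides of (1) define homomorphisms $KR(\mathcal C)\to\mathbb Z_2$.

**Step 2. Both sides agree on two kinds of line bundles.**

(i) Let $V=\pi^*\xi\otimes\mathbb C$ for a real line bundle $\xi$ on $S^1$. The standard operator on each fibre is surjective, and its kernel consists of the constant real sections. So $\lambda(V)=\xi$. All degrees vanish, so $q(V)=a=w_1(\xi)[S^1]$.

(ii) Let $V$ be a Real line bundle with $d=-1$ and every $d_j\in\{0,-1\}$. Each term of $q(V)$ is zero. Choose complex-linear operators on $V$. On each fibre, $V$ has degree $-1$ on one component and degree $0$ on the other component, if there is one. A holomorphic section vanishes on the first component, hence at the node, hence everywhere. The index is $d+1=0$ by Riemann–Roch. So all the operators are invertible and $\lambda(V)$ is trivial.

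**Step 3. These line bundles generate $KR(\mathcal C)$.** Let $P$ be the bundle of kind (i) given by the Möbius band. For each $j$, let $s_j$ be a section meeting $e_j$ and no other $e_i$. To get one, take $y=1$ near the $j$-th nodal fibre and join it to $\sigma$ through nearby smooth fibres. The bundles
$$N=\mathcal O(-\sigma),\qquad P\otimes N,\qquad N_j=\mathcal O(-s_j)$$
are of kind (ii).

Take any $v\in KR(\mathcal C)$. Add multiples of the $N_j$ to make every $d_j$ zero. Then add a multiple of $N$ to make $d=0$, and a multiple of $P$ to make $a=0$. The real part of $v$ now has $w_1=0$.

Let $\alpha$ and $\beta$ be the first Stiefel–Whitney classes of the real parts of $P$ and $N$. The class $P\otimes N-P-N$ has all degrees zero, and its real part has total Stiefel–Whitney class
$$\frac{1+\alpha+\beta}{(1+\alpha)(1+\beta)}=1+\alpha\beta .$$
By (2), $(\alpha\beta)[S]=1$. Adding this class if necessary, we also get $w_2=0$.

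After adding a trivial bundle, $v$ is represented by an actual Real bundle $V$ of rank at least 3. Its real part is a bundle with $w_1=w_2=0$ on a closed surface, so it has a frame.

Since $d_j=0$, Lemma 3 extends this frame from $e_j$ to a Real frame on $\Sigma_j$. Use it to identify the fibres of $V$ over $\Sigma_j$ with one another. This gives a Real bundle $V'$ on $S^1\times\mathbb P^1$ with $V=\rho^*V'$. It is locally trivial at $p_j$ because the frame on $\Sigma_j$ extends to a neighbourhood. The frame on $S$ descends to a frame of the real part of $V'$. Since $d=0$, Lemma 3 shows that $V'$ is trivial, and hence so is $V$.

Thus the bundles of Step 2 generate $KR(\mathcal C)$, and the two homomorphisms are equal. ∎

## 4. Proof of Theorem 1

It remains to account for the walls with unstable bubble, where (B) does not provide $\theta$.

Normalize $z_0=i$. Then $\mathcal R^\circ$ is an open subset of
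$$Q=\big((\mathbb{RP}^1)^k\times(\mathbb P^1\setminus\{\pm i\})^l\big)/SO(2).$$
The action is free because $k+l>0$. Fix orientations of $\mathbb{RP}^1$ and $SO(2)$, and use the complex orientation of $\mathbb P^1$. This orients $Q$ and gives the *standard orientation* of $\mathcal R^\circ$.

**Lemma 4.** *The standard orientation extends across a wall of $\mathcal R$ if and only if the number $k'$ of real marked points on the bubble is even. In particular, it orients $\mathcal R$ when $k=0$.*

*Proof.* Suppose the bubble also carries $l'$ conjugate pairs. Put the node at $x=0$ on the main component and use the coordinate $v=1/y$ on the bubble, so that the smoothing is $x=tv$.

Let $H\subset\mathbb R^{k'}\times\mathbb C^{l'}$ be the hyperplane on which the real parts sum to zero. After a real affine change of $v$, the marked points of the bubble form a unit vector $\mathbf v\in H$. Let $\mathbf w$ record the positions of the other marked points.

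Then $(\mathbf w,\mathbf v,t)$ are local coordinates on $\mathcal R$. Likewise $(\mathbf w,\mathbf h)$, with $\mathbf h\in H$ small, are local coordinates on $Q$. For $t\ne0$ they are related by $\mathbf h=t\mathbf v$. The Jacobian of this polar coordinate map is
$$\pm t^{\dim H-1}=\pm t^{k'+2l'-2},$$
which changes sign exactly when $k'$ is odd. ∎

**Lemma 5.** *The isomorphism $\theta$ on $\mathcal M^\circ$ changes sign across $U$ and extends across every other wall.*

*Proof.* The main component is always stable, since it contains $z_0$, $\bar z_0$ and the node. If the bubble is stable, apply (B).

Otherwise the bubble carries no conjugate pair and $k'\in\{0,1\}$ real points. Near such a map, $\mathrm{st}$ takes values in $\mathcal R^\circ$. Using the standard orientation, regard $\theta$ as an isomorphism $\mathrm{or}(\mathcal M)\cong\mathrm{or}(\lambda(TM))$ defined off the wall.

Add a conjugate pair of marked points on the bubble, leaving the equation unchanged. Locally this multiplies $\mathcal M$ by a complex disc and pulls back $\lambda(TM)$. Off the wall it adds the same complex direction to $\mathcal R^\circ$, compatibly with the standard orientations. So the isomorphism is unchanged. The bubble is now stable, and by (B) and Lemma 4 the sign changes exactly when $k'=1$. ∎

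*Proof of Theorem 1.* Let $\gamma$ be a generic loop and $u:\mathcal C\to M$ its family of maps. Apply Theorem 2 to $V=u^*TM$. Here $F=u^*TL$, $d=c_1(A)$ and $u_*[S]=T_\gamma$. The integer $d_j(d_j+1)/2$ is odd exactly when $d_j\equiv1,2\pmod4$. Together with Lemma 5, this gives
$$
\begin{aligned}
w_1(\mathcal M)[\gamma]={}&w_2(L)[T_\gamma]+(d+1)\,w_1(L)[u\circ\sigma]\\
&+\mathrm{st}^*w_1(\mathcal R)[\gamma]+(D_1+D_2+U)\cdot\gamma .
\end{aligned}\tag{4}
$$
This holds for every $L$ and every $k$.

If $L$ is orientable, the second term vanishes and all degrees are even, so we are done.

If $k>0$, the marked point $x_1$ is a section. Let $\delta_j=1$ if it lies on the $j$-th bubble, and $\delta_j=0$ otherwise. Then $x_1\cdot f=1$ and $x_1\cdot e_j=\delta_j$. So $[x_1]=\sigma+\varepsilon f+\sum\delta_je_j$ for some $\varepsilon\in\mathbb Z_2$, and
$$w_1(L)[u\circ\sigma]=w_1(L)[\mathrm{ev}_{x_1}\gamma]+\varepsilon d+\sum_j\delta_jd_j .$$
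Multiply by $d+1$. Modulo 2 we have $d(d+1)=0$ and
$$\sum_j\delta_j(d+1)d_j=\sum_j\delta_j(d-d_j)d_j=O\cdot\gamma .$$
Substituting in (4) proves the theorem. ∎

## 5. Orientations and invariants

Let $\mathscr H$ be the group in which disc classes are recorded: $H_2(M,L;\mathbb Z)$ or either of the variants used in [G]. Put $\bar b=-\tau_*b$ for $b\in\mathscr H$.

Let $E$ be a Real bundle on $M$, let $W=TM\oplus E\oplus E$, and let $\mu:\mathscr H\to\mathbb Z$ be the Maslov index of $W$. As in [G, Definition 1.3], assume that the real part of $W$ is orientable and spin, and that
$$4\mid\mu(b)\quad\text{whenever }b=\bar b.$$
In particular, $\mu$ is even. A *$\tau$-orienting structure* consists of a spin structure (including an orientation) on the real part of $W$, and representatives of the cosets of $\{\bar c-c: c\in\mathscr H\}$.

Write $b=b_0+\bar c-c$, with $b_0$ one of the representatives, and set
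$$\epsilon(b)=\mu(c)/2\pmod 2 .$$
Two choices of $c$ differ by a self-conjugate class, so $\epsilon$ is well defined. If $4$ divides all values of $\mu$, then $\epsilon=0$ and no representatives are needed. The twist by $\epsilon$ used below is Georgieva's.

**Corollary 6** ([G, Theorems 6.5 and 1.6(1)]). *A $\tau$-orienting structure determines an orientation of $\lambda(TM)$ over $\mathcal M$. Consequently*
$$w_1(\mathcal M)=\mathrm{st}^*w_1(\mathcal R)+\mathrm{PD}[U],$$
*and for $k=0$ the structure orients $\mathcal M$.*

*Proof.* Since $\lambda(W)=\lambda(TM)\otimes\lambda(E)^{\otimes2}$, it suffices to orient $\lambda(W)$. Add trivial summands so that $W$ has rank at least 3.

Consider triples consisting of a smooth real sphere with a real circle and a non-real marked point, a Real bundle on it, and a spin structure on the real part. Any two triples of the same rank and degree are isomorphic. To see this, identify the pointed spheres, represent the spin structures by frames, and apply Lemma 3.

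As a universal convention, fix one model triple for each rank and degree and orient its determinant line. Orient $\lambda(W)$ at each point of $\mathcal M^\circ$ by an isomorphism with the model.

Take a generic path with ends in $\mathcal M^\circ$, and glue its ends through their isomorphisms with the model. The result is a loop of curves with a Real bundle whose real part is spin. So $w_1=w_2=0$ and the bubble degrees $d_j$ of $W$ are even. By Theorem 2, transport along the path multiplies our orientation by $(-1)^{\sum d_j/2}$.

Constant paths show that the orientation is independent of the isomorphism with the model. Paths in $\mathcal M^\circ$ show that it is continuous. Across a wall it changes by $(-1)^{d'/2}$, where $d'$ is the degree of $W$ on the bubble.

Now let $b\in\mathscr H$ be the class of the hemisphere containing $z_0$. In the smoothing $x=tv$, this hemisphere acquires opposite halves of the bubble for $t>0$ and $t<0$. So across the wall $b$ changes by $\bar c-c$, where $c$ is the class of a half of the bubble. Since $\mu(c)=d'$, the number $\epsilon(b)$ changes by $d'/2$. Our orientation multiplied by $(-1)^{\epsilon(b)}$ therefore extends across every wall, and hence over $\mathcal M$.

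The remaining assertions follow from Lemmas 4 and 5. ∎

Now let $M$ be compact and *strongly semi-positive*: every spherical class $B$ with $\omega(B)>0$ and $c_1(B)\ge2-n$ has $c_1(B)>0$. To pass from orientations to invariants we use the usual dimension estimate, exactly as [G] does. It does not involve orientations.

**(C)** ([RT]; for real maps, [Z2, §3].) For generic $(J,\nu)$, consider the compact space of all real stable maps of the given type. Remove the elements of $\mathcal M$ with at most one node. The image of the remainder under $\mathrm{ev}\times\mathrm{st}$ is covered by smooth images of manifolds of dimension at most $\dim\mathcal M-2$. Over a generic path of data $(\omega_s,J_s,\nu_s)$, with each $\omega_s$ strongly semi-positive, the same holds with all dimensions increased by one.

**Corollary 7** ([G, Theorem 1.6(2)]). *Let $M$ be compact and strongly semi-positive, with a $\tau$-orienting structure. Let $k=0$, and suppose $A$ is not the double of a disc whose boundary is contractible in $L$. Then $\mathrm{ev}$ and $\mathrm{ev}\times\mathrm{st}$ define classes in $H_*(M^{l+1};\mathbb Z)$ and $H_*(M^{l+1}\times\mathcal R;\mathbb Z)$. These classes are independent of the generic pair $(J,\nu)$ and invariant under strongly semi-positive deformations of $\omega$.*

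*Proof.* The elements of $\mathcal M$ with at most one node form a manifold. It has no boundary by the hypothesis on $A$, and it is oriented by Corollary 6. By (C), both maps are pseudocycles, so they define integral homology classes [Z3]. Here we attach a collar to $\mathcal R$, which does not change its homology.

The proofs of Lemma 5 and Corollary 6 apply unchanged to the moduli space over a generic path of data. By (C), that space is an oriented cobordism of pseudocycles. ∎

## 6. Real marked points

Keep $M$ compact and strongly semi-positive, with a $\tau$-orienting structure, and let $k>0$. Impose generic integral cycles $A_i$ in $M$, $B_j$ in $L$ and $\Gamma$ in $\mathcal R$, of total codimension $\dim\mathcal M$. By Lemma 5 and Corollary 6, the map $\mathrm{st}$ is relatively oriented off $U$. So the maps satisfying the constraints have a signed count.

Let $c_{\min}$ be the minimal Chern number. Theorem 1.7 of [G] asserts that this count is invariant if $\operatorname{codim}B_j<c_{\min}$ for all $j$. The dimension count given there omits the parameter of the one-parameter family, and the bound must be lowered by one.

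**Proposition 8.** *If $\operatorname{codim}B_j\le c_{\min}-2$ for all $j$, the count is independent of the generic pair $(J,\nu)$ and of the representing cycles, and is invariant under strongly semi-positive deformations. This can fail when $\operatorname{codim}B_j=c_{\min}-1$.*

*Proof.* By (C), a generic one-parameter family gives a compact one-dimensional cobordism, oriented off $U$. It suffices to show that it misses $U$.

Suppose it meets $U$, with $x_j$ on a bubble of degree $d'$. Simple real spheres of this degree form a space of dimension $d'+n-2$ in the family, so $d'\ge2-n$. Strong semi-positivity then gives $d'\ge c_{\min}$. Delete the bubble, put $x_j$ at the node, and drop the constraint $B_j$. The result solves a transverse problem of dimension
$$1-d'+\operatorname{codim}B_j<0,$$
which is impossible.

For the last assertion, take lines in $\mathbb{CP}^3$ with $(k,l)=(1,0)$. Then $c_{\min}=4$ and $\mathcal R$ is a point. Let $B_1=[p]$ be a real point, which has codimension 3. Let $A_1=\mathbb P(\ker\phi)$, where $\phi:\mathbb C^4\to\mathbb C^2$ is linear and restricts to a real isomorphism on $\mathbb R^4$.

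Use the standard $J$ and $\nu=0$. Every nodal map sends $z_0$ into $\mathbb{RP}^3$, which $A_1$ misses. With $x_1=\infty$ and $z_0=i$, the smooth maps sending $x_1$ to $[p]$ are
$$z\mapsto[h+zp],\qquad h\in\mathbb R^4\setminus\mathbb Rp .$$
This parameter space is connected. The remaining constraint $\phi(h+ip)=0$ has exactly one solution, and it is transverse. Up to a global constant, its sign is that of $\det(\phi|_{\mathbb R^4})$.

Both signs occur, and they persist under small perturbations of $(J,\nu)$. So two homologous cycles $A_1$ give the counts $+1$ and $-1$. ∎

The two kinds of complex lines in $\mathbb{CP}^3\setminus\mathbb{RP}^3$ that appear in this example are discussed in [CZ2, §2.6].
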